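# A short elementary proof of the Lovett–Rao–Vardy theorem on large sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovett, Rao and Vardy proved that, under symmetry, boundedness and divisibility hypotheses, a finite set can be partitioned into parts on which every function in a given space has the same sum. Their proof is a high-dimensional local central limit theorem. We give a self-contained proof of about two pages, using the pigeonhole principle, averaging and linear algebra. It gives a better bound and allows unequal parts, so it also proves the existence theorem of Kuperberg, Lovett and Peled. For large sets of $t$-designs with block size $k$, it covers $k>4t$ in place of $k>12t$.

## 1. Introduction

### The theorem

Let $B$ be a finite set and let $V\subseteq\mathbb Q^B$ be a subspace of dimension $d\ge1$. For $x,y\in\mathbb Q^B$, write
$$x\equiv y\quad\text{if}\quad x-y\in V^\perp ,$$
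and call $x$ and $y$ *congruent*. Write $\mathbf 1_T$ for the indicator vector of $T\subseteq B$, and put $\mathbf 1=\mathbf 1_B$ and $e_b=\mathbf 1_{\{b\}}$. Thus $\mathbf 1_T\equiv p\mathbf 1$ means
$$\sum_{b\in T}f(b)=p\sum_{b\in B}f(b)\qquad\text{for all }f\in V.$$

Call a rational number $p$ *admissible* if $p\mathbf 1$ is congruent to an integer vector. This is clearly necessary for such a set $T$ to exist. It is the divisibility condition of [11, 12]: if the coordinates of $\phi:B\to\mathbb Z^d$ form a basis of $V$, it says that $p\sum_b\phi(b)$ lies in the lattice generated by the vectors $\phi(b)$.

We consider the following hypotheses, where $c_2,c_3$ are positive integers.

* **(H1)** The group $G$ of permutations of $B$ that preserve $V$ is transitive on $B$.
* **(H2)** $V$ is spanned over $\mathbb Q$ by integer vectors of $\ell_\infty$-norm at most $c_2$.
* **(H3)** $V^\perp$ is spanned over $\mathbb Q$ by integer vectors of $\ell_1$-norm at most $c_3$.

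Permutations act by $ge_b=e_{gb}$. All logarithms are to base 2.

**Theorem A** (Lovett, Rao and Vardy [12, main theorem]). *There is an absolute constant $C$ with the following property. Assume (H1)–(H3) and $\mathbf 1\in V$. Let $l\ge1$ be an integer such that $1/l$ is admissible and*
$$|B|\ge C\,d^6\,l^7\,c_3^3\,\log^3(dc_2c_3l).$$
*Then $B$ has a partition $T_1,\dots,T_l$ with $|T_i|=|B|/l$ and $\mathbf 1_{T_i}\equiv\frac1l\mathbf 1$ for all $i$.*

### Previous work

Kuperberg, Lovett and Peled [11] introduced this framework. Under (H1)–(H3) and $\mathbf 1\in V$, they found a single set $T$ with $\mathbf 1_T\equiv p\mathbf 1$ whenever $p$ is admissible and
$$\min(p,1-p)\,|B|\ge C\,c_2c_3^2\,d^6\log^6(2c_3d).\tag{1}$$

Lovett, Rao and Vardy extended their method to prove Theorem A. They apply Fourier inversion to a random partition, over a Voronoi cell of a lattice of dimension $(l-1)d$, and compare the result with a Gaussian by estimating three integrals. They import two key technical lemmas from [11]. I know of no other proof of Theorem A.

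They deduced that, for fixed $l,t$ and $k>12t$, the $k$-subsets of a large $n$-set can be partitioned into $l$ designs of strength $t$ and equal size whenever the divisibility conditions hold. Keevash [9, Theorem 1.2] later proved the existence of large sets for all fixed $k>t$, including large sets of Steiner systems. For designs with fixed $k$ and $t$, his result is stronger than both [12] and ours. It rests on a much longer theory of hypergraph decompositions and does not address general spaces $V$. His shorter proof [10] treats the existence of a single Steiner system.

### What is new

Call $S\subseteq B$ *dissociated* if distinct subsets of $S$ have incongruent indicator vectors. We prove the following two statements.

**Theorem 1.** *Assume (H1) and (H3). Let $S$ be an inclusion-maximal dissociated set, and let $m=|S|$. Let $p_1,\dots,p_l$ be admissible numbers with sum $1$ such that*
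$$p_i|B|\ge 8\,l^2c_3\,m^4\qquad\text{for all }i.$$
*Then $B$ has a partition $T_1,\dots,T_l$ with $\mathbf 1_{T_i}\equiv p_i\mathbf 1$ for all $i$.*

**Lemma 2.** *Let $m$ be the size of a dissociated set.*

*(a) Under (H2), $m\le 2d\log(4c_2d)$.*

*(b) Under (H1), $m\le 6d^3$.*

Theorem A follows in three lines, with $C=192$. The main contribution is the proof, which uses no Fourier analysis, no concentration inequality and no result from [11] or [12]. It also gives more.

* The size condition in Theorem A can be replaced by
$$|B|\ge128\,l^3c_3\,d^4\log^4(4c_2d).\tag{2}$$
* A polynomial bound holds without (H2), by Lemma 2(b).
* The parts may have different sizes. The case $l=2$ gives the existence theorem of [11], with $512\,c_3d^4\log^4(4c_2d)$ on the right of (1). This implies their statement because $\log^4(4c_2d)=O(c_2\log^4(2d))$.

The Fourier method also estimates the number of solutions. That is not part of Theorem A, and we do not recover it.

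### Sources of the ideas

The proof uses absorption, in the sense of Rödl, Ruciński and Szemerédi [13]. We reserve a small set of switches, colour everything else almost correctly, and use the switches to remove the error.

Reserving many signed copies of each generator resembles the splitting step of [10]. Rounding a fractional solution and correcting it from a reserve is also used for subset sums [3, 4]. The rounding argument in Step 3 is that of Beck–Fiala [2] and Bárány–Grinberg [1]. The spanning property of maximal dissociated sets is standard [14]. Finding short $\pm1$ relations by pigeonhole and moving them by symmetry already occurs in [11], where it serves to bound Fourier coefficients. Here we use such relations to build the partition itself.

## 2. Proof of Theorem 1

A *sign vector* is an element of $\{-1,0,1\}^B$. A set is dissociated exactly when it supports no nonzero sign vector congruent to $0$. We need two facts about the translates of $S$.

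**(F1)** *For all $g\in G$ and $b\in B$, the vector $e_b$ is congruent to a sign vector supported in $gS$.*

Since $G$ preserves $V^\perp$, it suffices to prove this for $S$ itself. It is trivial for $b\in S$. If $b\notin S$, maximality gives a nonzero sign vector $w\equiv0$ supported in $S\cup\{b\}$. As $S$ is dissociated, $w(b)\neq0$, and we may assume $w(b)=1$. Then $e_b-w$ is the required vector.

In particular, the vectors $e_s$ with $s\in S$ span $\mathbb Q^B/V^\perp$, so $1\le d\le m$.

**(F2)** *Let $R\subseteq B$ satisfy $|R|\le|B|/(2m)$, and let $g\in G$ be uniformly random. Then $gS$ misses $R$ with probability at least $1/2$. Conditioned on this event, each $b\in B$ lies in $gS$ with probability at most $2m/|B|$.*

Indeed, transitivity gives $\Pr[b\in gS]=m/|B|$ for every $b$. The first claim is a union bound, and the second follows from it.

Now put
$$D=2lc_3m,\qquad r=2lDm^2 .$$
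The size hypothesis says that $2mr\le p_i|B|$ for all $i$. In particular, (F2) applies to every set of at most $r$ points. We regard a partition as a colouring with colours $1,\dots,l$.

### Step 1: Reserve switches

For each $i<l$, each $s\in S$ and each $\sigma\in\{-1,1\}$, choose $D$ sign vectors congruent to $\sigma e_s$, each supported on at most $m$ points. Call them the *switches of type* $(i,s,\sigma)$.

We can choose all the switches one at a time so that their supports are pairwise disjoint. At any stage, at most $2(l-1)mD\cdot m\le r$ points have been used. By (F2) some translate of $S$ avoids these points, and by (F1) it supports the next switch.

Let $R$ be the union of the supports, so $|R|\le r$. For each switch $w$ of type $(i,s,\sigma)$, give colour $i$ to the points where $w=-1$ and colour $l$ to the points where $w=1$. This partitions $R$ into colour classes $R_1,\dots,R_l$.

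To *flip* $w$ is to exchange these two colours on its support. Flipping adds $w\equiv\sigma e_s$ to the indicator of colour $i$, and affects no colour other than $i$ and $l$.

### Step 2: Extend to an exact fractional colouring

We claim that there are nonnegative vectors $x_1,\dots,x_l\in\mathbb Q^B$ with
$$\sum_i x_i=\mathbf 1,\qquad x_i\equiv p_i\mathbf 1,\qquad x_i=\mathbf 1_{R_i}\ \text{ on }R.\tag{3}$$

Fix $a\in R$. For each $g\in G$ with $gS\cap R=\emptyset$, use (F1) to choose a sign vector congruent to $e_a$ and supported in $gS$. Let $v_a$ be the average of these vectors over all such $g$. Then $v_a\equiv e_a$, the vector $v_a$ vanishes on $R$, and $\|v_a\|_\infty\le2m/|B|$ by (F2). Set
$$x_i=p_i\mathbf 1+\sum_{a\in R}\bigl(\mathbf 1_{R_i}(a)-p_i\bigr)(e_a-v_a).$$
The three properties in (3) are immediate. For $b\notin R$ we have $x_i(b)\ge p_i-2mr/|B|\ge0$, which proves the claim.

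### Step 3: Round

Among the nonnegative rational solutions of (3), take one with the fewest nonzero entries. Call $b$ *split* if $x_i(b)>0$ for at least two colours $i$. No point of $R$ is split.

There are at most $ld$ split points. To see this, choose two colours of positive weight at each split point $b$, and consider moving an amount $\tau_b\in\mathbb Q$ from the first colour to the second. Preserving the congruence classes of $x_1,\dots,x_l$ imposes $ld$ homogeneous linear equations on the $\tau_b$. With more than $ld$ split points there would be a nonzero solution. Scaling it up from zero until some positive entry first vanishes would contradict minimality.

Give each point $b$ a colour $i$ with $x_i(b)>0$. The resulting partition $T_1,\dots,T_l$ extends the colouring of $R$. The vectors $x_i$ and $\mathbf 1_{T_i}$ differ only at split points, so
$$\|x_i-\mathbf 1_{T_i}\|_1\le ld.\tag{4}$$

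### Step 4: Remove the error

Identify $\mathbb Q^S$ with the vectors supported in $S$. By (F1) there is a linear map $\rho:\mathbb Q^B\to\mathbb Q^S$ sending each $e_b$ to a congruent sign vector. It sends integer vectors to integer vectors, and for all $x$,
$$\rho x\equiv x,\qquad\|\rho x\|_\infty\le\|x\|_1 .$$
By (H3), the space $\rho(V^\perp)$ therefore has a basis $u_1,\dots,u_q$ of integer vectors with $\|u_j\|_\infty\le c_3$. Here $q\le m$, and $u_j\equiv0$ for all $j$.

Fix $i<l$ and let $y=x_i-\mathbf 1_{T_i}$. Since $p_i$ is admissible, $y\equiv\gamma$ for some $\gamma\in\mathbb Z^B$. Write $\rho(\gamma-y)=\sum_j\alpha_ju_j$ with $\alpha_j\in\mathbb Q$, and put
$$z=\rho\gamma-\sum_j\lfloor\alpha_j\rfloor u_j=\rho y+\sum_j\bigl(\alpha_j-\lfloor\alpha_j\rfloor\bigr)u_j .$$
The first expression shows that $z\in\mathbb Z^S$. The second shows that $z\equiv y$ and, by (4), that
$$\|z\|_\infty\le ld+mc_3\le D.$$

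For each $s\in S$ with $z(s)\ne0$, flip $|z(s)|$ switches of type $(i,s,\operatorname{sign}z(s))$. The indicator of colour $i$ becomes congruent to
$$\mathbf 1_{T_i}+z\equiv x_i\equiv p_i\mathbf 1 .$$

Do this for every $i<l$. These corrections use disjoint switches, and the one for $i$ changes only colours $i$ and $l$. Hence colours $1,\dots,l-1$ are all correct at the end. Colour $l$ is then correct too, because the indicators sum to $\mathbf 1$ and $\sum_ip_i=1$. ∎

## 3. Proofs of Lemma 2 and Theorem A

**Proof of Lemma 2.** Let $S$ be dissociated, of size $m\ge1$. Suppose that $\psi:B\to\mathbb Z^h$ has entries of absolute value at most $c$, where $c,h\ge1$, and that
$$\sum_bx(b)\psi(b)=0\quad\Longrightarrow\quad x\equiv0.\tag{5}$$
Then the $2^m$ sums $\sum_{s\in U}\psi(s)$, for $U\subseteq S$, are distinct. Each coordinate of these sums lies in a fixed interval of length at most $cm$, so it takes at most $cm+1\le2cm$ values. Using $\xi\le2^\xi$, we get
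$$2^{m/h}\le2cm=4ch\cdot\frac m{2h}\le4ch\cdot2^{m/(2h)} .$$
Therefore
$$m\le2h\log(4ch).\tag{6}$$

(a) Take the coordinates of $\psi$ to be a basis of $V$ given by (H2). Then (5) holds, with $h=d$ and $c=c_2$.

(b) Fix $b_0\in B$. For each $b$, choose an element of $G$ taking $b$ to $b_0$, and let $M_b:V\to V$ be its action on $V$. Thus $M_b$ is orthogonal and $(M_bf)(b_0)=f(b)$.

Consider the Hilbert–Schmidt inner product $\langle M_a,M_b\rangle=\operatorname{tr}(M_a^{-1}M_b)$. It is rational. It is also a sum of $d$ roots of unity, since $M_a^{-1}M_b$ has finite order. Hence it is an integer of absolute value at most $d$.

Choose a basis $M_{a_1},\dots,M_{a_h}$ of the span of the $M_b$, so $h\le d^2$. Put $\psi(b)=(\langle M_{a_j},M_b\rangle)_{j\le h}$. If $\sum_bx(b)\psi(b)=0$, then $M=\sum_bx(b)M_b$ is orthogonal to a space containing it, so $M=0$. Then $\sum_bx(b)f(b)=(Mf)(b_0)=0$ for all $f\in V$, which proves (5). Now (6) gives $m\le2d^2\log(4d^3)\le6d^3$. ∎

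**Proof of Theorem A.** The case $l=1$ is trivial. For $l\ge2$, put $L=\log(dc_2c_3l)$, and let $m$ be the size of a maximal dissociated set. Lemma 2 gives $m\le4dL$ and $m\le6d^3$. With $C=192$ we obtain
$$8l^3c_3m^4\le8l^3c_3\cdot6d^3\cdot(4dL)^3=3072\,d^6l^3c_3L^3\le192\,d^6l^7c_3^3L^3\le|B|.$$
So Theorem 1 applies with every $p_i=1/l$. Since $\mathbf 1\in V$, the parts have size $|B|/l$. ∎

Using only Lemma 2(a) gives the bound (2). Part (b) is needed only to match the exponent $3$ of $\log c_2$ in Theorem A when $c_2$ is very large.

## 4. Large sets of designs

A large set $\mathsf{LS}(l;t,k,n)$ is a partition of the $k$-subsets of $[n]$ into $l$ families such that every $t$-set lies in exactly $\frac1l\binom{n-t}{k-t}$ members of each family. The necessary divisibility conditions, as stated in [12], are
$$l\binom{k-s}{t-s}\ \Big|\ \binom{n-t}{k-t}\binom{n-s}{t-s}\qquad(0\le s\le t).$$
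The right side equals $\binom{n-s}{k-s}\binom{k-s}{t-s}$, so they are equivalent to
$$l\ \Big|\ \binom{n-s}{k-s}\qquad(0\le s\le t).\tag{7}$$

**Corollary 3.** *Let $1\le t<k\le n$ and $l\ge1$ satisfy (7). An $\mathsf{LS}(l;t,k,n)$ exists if*
$$\binom nk\ge2^{t+8}\,l^3\binom nt^4\log^4\!\left(4\binom nt\right).$$
*In particular, for fixed $l,t$ and $k>4t$, it exists for all sufficiently large $n$ satisfying (7).*

This contains [12, Theorem 1], which assumes $k>12t$. To check the hypotheses we use the classical description of integral designs, due to Graver–Jurkat [6] and Wilson [15], in the polynomial notation of Graham–Li–Li [5]. The same description underlies the integral step of Keevash's existence proof [7, 8]. We include a proof.

Let $B=\binom{[n]}k$. Identify a function $x$ on $B$ with the polynomial $\sum_bx(b)\prod_{i\in b}X_i$. For $a\subseteq[n]$, put $\partial_ax=\sum_{b\supseteq a}x(b)$. A *$j$-pod* of degree $k$ is a product
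$$(X_{i_1}-X_{i_2})\cdots(X_{i_{2j-1}}-X_{i_{2j}})\,X_{i_{2j+1}}\cdots X_{i_{k+j}}$$
in $k+j$ distinct variables. It has $\ell_1$-norm $2^j$. It is killed by $\partial_a$ whenever $|a|<j$, because $a$ misses one of the $j$ pairs and the terms cancel across that pair.

**Lemma 4.** *Let $j\ge0$, let $\Gamma$ be an abelian group, and let $x\in\Gamma^B$ satisfy $\partial_ax=0$ whenever $|a|<j$. Then $x$ is a combination of $j$-pods with coefficients in $\Gamma$.*

**Proof.** We use induction on $n$, for all $0\le k\le n$ and all $j$. Three cases are immediate.

* If $j=0$, the pods are the monomials.
* If $k<j$, then $x(b)=\partial_bx=0$ for all $b$.
* If $n-k<j$, inclusion–exclusion gives $x(b)=\sum_{a\subseteq[n]\setminus b}(-1)^{|a|}\partial_ax=0$ for all $b$.

So assume $1\le j\le\min(k,n-k)$. Write $x=X_nx'+x''$, where $x'$ and $x''$ do not involve $X_n$. For $a\subseteq[n-1]$ with $|a|<j-1$, we have $\partial_ax'=\partial_{a\cup\{n\}}x=0$. By induction, $x'=\sum_P\alpha_PP$, where each $P$ is a $(j-1)$-pod of degree $k-1$ in $X_1,\dots,X_{n-1}$.

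Each $P$ uses $k+j-2\le n-2$ variables, so it omits some $X_{i(P)}$ with $i(P)<n$. Then $(X_n-X_{i(P)})P$ is a $j$-pod. The difference
$$x-\sum_P\alpha_P\,(X_n-X_{i(P)})P$$
satisfies the hypothesis and does not involve $X_n$. Apply induction to it. ∎

**Proof of Corollary 3.** Let $f_a$ be the indicator of $\{b\in B:b\supseteq a\}$, and let $V$ be spanned by the $f_a$ with $|a|=t$. Then $1\le d\le\binom nt$. Permutations of $[n]$ give (H1), and (H2) holds with $c_2=1$.

If $|a|=s\le t$, summing $f_{a'}$ over the $t$-sets $a'\supseteq a$ gives $\binom{k-s}{t-s}f_a$, so $f_a\in V$. Hence $V^\perp$ consists of those $x$ with $\partial_ax=0$ for all $|a|\le t$. Lemma 4 with $\Gamma=\mathbb Q$ and $j=t+1$ gives (H3) with $c_3=2^{t+1}$.

By (7), the number $\partial_a(\frac1l\mathbf 1)=\frac1l\binom{n-|a|}{k-|a|}$ is an integer whenever $|a|\le t$. Apply Lemma 4 with $\Gamma=\mathbb Q/\mathbb Z$ and $j=t+1$, and lift the coefficients to $\mathbb Q$. This writes $\frac1l\mathbf 1$ as an integer vector plus a rational combination of $(t+1)$-pods. So $1/l$ is admissible.

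Finally, the assumed inequality implies (2). Theorem 1 and Lemma 2(a) give a partition with $\mathbf 1_{T_i}\equiv\frac1l\mathbf 1$ for all $i$, which is a large set. ∎
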